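# A short proof of the Ambrosio–Capasso–Villa theorem on mean densities of random closed sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ambrosio, Capasso and Villa showed that the mean Hausdorff measure of a rectifiable random closed set is the limit of the normalized mean volumes of its neighbourhoods. We prove their theorem, under the same hypotheses, from one Fubini identity and dominated convergence. No result on Minkowski content is assumed. In a separate section we use the same identity to prove the almost-everywhere convergence that they left open.

## 1. Introduction

Fix integers $0\le n\le d$ and put $k=d-n$. We write $|A|$ for Lebesgue measure in $\mathbb R^d$, $B(x,r)$ for the closed ball, and $b_j$ for the volume of the unit ball of $\mathbb R^j$, with $b_0=1$. For a closed set $S$, let $S_r=\{x:\operatorname{dist}(x,S)\le r\}$. A set is *countably $\mathcal H^n$-rectifiable* if countably many Lipschitz images of $\mathbb R^n$ cover it up to an $\mathcal H^n$-null set.

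For a random closed set $\Theta\subset\mathbb R^d$, put

$$m(A)=\mathbb E\,\mathcal H^n(\Theta\cap A),\qquad f_r(x)=\frac{\mathbb P(x\in\Theta_r)}{b_k r^k}.$$

As in [1], the definition of $m$ presupposes that the quantities $\mathcal H^n(\Theta\cap A)$ are random variables. For compact $W$, let $\Gamma_W(\Theta)$ be the supremum of those $\gamma\ge0$ for which some probability measure $\eta\ll\mathcal H^n$ satisfies

$$\eta(B(x,r))\ge\gamma r^n\qquad\text{for all }x\in\Theta\cap W_1,\ 0<r<1 .$$

**Theorem A** ([1, Theorem 4]). *Let $\Theta$ be a random closed set that is almost surely countably $\mathcal H^n$-rectifiable, and let $m$ be a Radon measure. Assume that for every compact $W$ there is an integrable random variable $Y$ with $1/\Gamma_W(\Theta)\le Y$ almost surely. Then:*

*(a) For every bounded Borel set $A$ with $m(\partial A)=0$,*
$$\lim_{r\downarrow0}\int_A f_r(x)\,dx=m(A).$$

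*(b) If $m=\lambda\,dx$, then $\int_Af_r\,dx\to\int_A\lambda\,dx$ for every bounded Borel set $A$ with $|\partial A|=0$.*

*(c) If $\Theta$ is stationary, then $m=L\,dx$ for a constant $L$, and $f_r(x)\to L$ for every $x$.*

### Previous work

The proof in [1] applies dominated convergence after three separate geometric steps.

1. It quotes the theorem of Ambrosio, Fusco and Pallara [2, Theorem 2.104], which extends Federer's [5, 3.2.39]: under a lower density bound, Minkowski content equals Hausdorff measure. That theorem is proved by cutting the set into pieces of graphs, estimating the tubes around the pieces from both sides, and controlling the remainder by a covering argument.
2. It localizes that theorem to $A$, by separate upper and lower estimates [1, Lemma 6].
3. It obtains a uniform volume bound by a packing argument [1, Lemma 7].

The later work of Villa [8, 9] reuses these ingredients. The 2026 anisotropic extension of the first step by Fryš [6] also proceeds through graph pieces and a covering lemma. I know of no simpler published route.

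### What is new

We replace all three steps by a single identity, (5) below. It writes the normalized volume of $S_r\cap A$ as the integral of a weight $0\le w_r\le1$ against a finite measure that does not depend on $r$. It then suffices to find the pointwise limit of the weight.

| Task | Known proof | This proof |
|---|---|---|
| Value of the limit | Two-sided tube estimates on graph pieces | A cancellation on one tangent plane |
| Remainder of the set | Covering argument | A null set, which is discarded |
| Localization | [1, Lemma 6] | A factor $\mathbf 1_A$ in the integrand |
| Domination | [1, Lemma 7] | $w_r\le1$ |

In particular, [2, Theorem 2.104] is reproved here rather than used.

The proof of Theorem A occupies Sections 2 and 3. Section 4, which is not needed for it, shows that $f_r$ also converges almost everywhere. This answers the question in [1, Remark 8] with no additional hypothesis.

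Weighting each point of a union by the reciprocal of its multiplicity is an old device; see Aldous's harmonic mean formula [3]. It is also a standard idea that a lower density bound turns convergence of measures into convergence of sets. The final passage from deterministic to random sets is that of [1]. To my knowledge, this use of the weighting for Minkowski content is new, as is Theorem B in its present generality.

## 2. Tangent planes

Apart from basic measure theory and calculus, we use two textbook facts.

**(R)** A countably $\mathcal H^n$-rectifiable set is covered, up to an $\mathcal H^n$-null set, by countably many embedded $n$-dimensional $C^1$ submanifolds of finite $\mathcal H^n$-measure [5, 3.2.29], [7, Lemma 11.1]. These are points if $n=0$ and open sets if $n=d$.

**(D)** *Lebesgue–Besicovitch differentiation* [2, Theorem 2.22 and Corollary 2.23]. Let $\nu,\sigma$ be Radon measures on $\mathbb R^d$, and let $h$ be the density of the part of $\nu$ that is absolutely continuous with respect to $\sigma$. For $\sigma$-a.e. $y$, the total variation of $\nu-h(y)\sigma$ on $B(y,r)$ is $o(\sigma(B(y,r)))$ as $r\downarrow0$.

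Neither fact concerns volumes of neighbourhoods, and both apply equally to rectifiable sets of infinite Minkowski content. For Theorem A we need them only to obtain approximate tangent planes (compare [2, Theorem 2.83]), in the following standard form.

**Lemma 1.** *Let $S$ be closed and countably $\mathcal H^n$-rectifiable. Let $\eta$ be a finite Borel measure on $\mathbb R^d$ with $\eta|_S=\theta\,\mathcal H^n|_S$. For $\mathcal H^n$-a.e. $y\in S$ there is an $n$-dimensional linear subspace $T$ such that, for every closed ball $B$,*

$$\lim_{r\downarrow0}\frac{\eta(y+rB)}{r^n}=\lim_{r\downarrow0}\frac{\eta(S\cap(y+rB))}{r^n}=\theta(y)\,\mathcal H^n(T\cap B).\tag{1}$$

*Proof.* Let $M$ be one of the manifolds in (R), and put $\sigma=\mathcal H^n|_M$. Let $y\in M$, with tangent space $T$. Near the origin, $M-y$ is the graph over $T$ of a $C^1$ map that vanishes at $0$ together with its derivative. Hence $r^{-n}\sigma(y+rB)\to\mathcal H^n(T\cap B)$. (For $n\ge1$ this uses $\mathcal H^n(T\cap\partial B)=0$; for $n=0$ it is trivial.)

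On $S\cap M$, both $\nu=\eta$ and $\nu=\eta|_S$ have density $\theta$ with respect to $\sigma$. By (D), at $\sigma$-a.e. $y\in S\cap M$ both satisfy $\nu(y+rB)=\theta(y)\sigma(y+rB)+o(r^n)$ for every $B$. ∎

## 3. The proof

**Proposition 2.** *Let $S$ be closed and countably $\mathcal H^n$-rectifiable. Let $\eta\ll\mathcal H^n$ be a finite Borel measure with*

$$\eta(B(x,r))\ge r^n\qquad\text{for all }x\in S,\ 0<r<1.\tag{2}$$

*Let $A$ be a Borel set with $\mathcal H^n(S\cap\partial A)=0$. Then*

$$\sup_{0<r<1}\frac{|S_r\cap A|}{r^k}\le2^db_d\,\eta(\mathbb R^d),\qquad\lim_{r\downarrow0}\frac{|S_r\cap A|}{r^k}=b_k\,\mathcal H^n(S\cap A).\tag{3}$$

*Proof.* **Step 1: the identity.** For $0<r<1$ define the Borel function

$$w_r(x)=\frac{r^n}{\eta(B(x,2r))}\quad\text{if }x\in S_r,\qquad w_r(x)=0\quad\text{otherwise}.$$

If $x\in S_r$, then $B(x,2r)$ contains a ball of radius $r$ centred on $S$. So $0\le w_r\le1$ by (2). By definition,

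$$\mathbf 1_{S_r}(x)=r^{-n}\int\mathbf 1_{\{|x-y|\le2r\}}\,w_r(x)\,d\eta(y).\tag{4}$$

Integrate over $x\in A$, apply Fubini's theorem, and substitute $x=y+rz$:

$$\frac{|S_r\cap A|}{r^k}=\int\bigg[\int_{|z|\le2}\mathbf 1_A(y+rz)\,w_r(y+rz)\,dz\bigg]\,d\eta(y).\tag{5}$$

The bracket is at most $2^db_d$, which proves the bound in (3).

**Step 2: the limit of the weight.** The measure $\mathcal H^n|_S$ is $\sigma$-finite, so $\eta|_S=\theta\,\mathcal H^n|_S$ for a finite Borel function $\theta$. Fix $y\in S$ at which (1) holds. Then $\theta(y)>0$, by (2) and (1) with $B=B(0,1)$. Fix $z\in\mathbb R^d$.

*Suppose $\operatorname{dist}(z,T)<1$.* The limit (1) is positive for $B=B(z,1)$. So for small $r$ the set $S$ meets $B(y+rz,r)$, that is, $y+rz\in S_r$. Now (1) with $B=B(z,2)$ gives

$$w_r(y+rz)\longrightarrow\frac1{\theta(y)\,\mathcal H^n(T\cap B(z,2))}.$$

*Suppose $\operatorname{dist}(z,T)>1$.* Choose $\delta\in(0,1)$ such that $B=B(z,1+\delta)$ misses $T$. Then $\eta(y+rB)=o(r^n)$ by (1). But whenever $y+rz\in S_r$, the ball $y+rB$ contains a ball of radius $\delta r$ centred on $S$, and so has mass at least $\delta^nr^n$. Hence $w_r(y+rz)=0$ for all small $r$.

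**Step 3: integration.** Write $z=u+v$ with $u\in T$ and $v\in T^\perp$, so that $\operatorname{dist}(z,T)=|v|$. The set of $z$ with $|v|=1$ is Lebesgue null. For fixed $v$, the condition $|z|\le2$ says that $u$ lies in the disc $D_v=T\cap B(v,2)$. Also $T\cap B(z,2)=u+D_v$. By Step 2 and bounded convergence,

$$\int_{|z|\le2}w_r(y+rz)\,dz\longrightarrow\int_{\{v\in T^\perp:\,|v|<1\}}\frac{\mathcal H^n(D_v)}{\theta(y)\,\mathcal H^n(D_v)}\,d\mathcal H^k(v)=\frac{b_k}{\theta(y)}.\tag{6}$$

If moreover $y\notin\partial A$, then $\mathbf 1_A$ is constant near $y$, so the bracket in (5) tends to $b_k\mathbf 1_A(y)/\theta(y)$. This covers $\mathcal H^n$-almost every, hence $\eta$-almost every, $y\in S$. For $y\notin S$, the bracket vanishes once $3r<\operatorname{dist}(y,S)$. By bounded convergence, (5) tends to

$$\int_{S\cap A}\frac{b_k}{\theta}\,d\eta=b_k\,\mathcal H^n(S\cap A).\qquad∎$$

**Proof of Theorem A.** (a) Take a compact $W\supset A$ and the corresponding $Y$, and put $S=\Theta\cap W_1$. Then $S\cap A=\Theta\cap A$, and $S_r\cap A=\Theta_r\cap A$ for $r<1$.

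Almost surely, $S$ is countably $\mathcal H^n$-rectifiable, $\mathcal H^n(S\cap\partial A)=0$, and $\Gamma_W(\Theta)>1/(Y+1)$. For each such outcome, multiply a probability measure witnessing the last inequality by $Y+1$. This gives a measure $\eta\ll\mathcal H^n$ of mass $Y+1$ that satisfies (2). By Proposition 2, almost surely,

$$\sup_{0<r<1}\frac{|\Theta_r\cap A|}{r^k}\le2^db_d\,(Y+1),\qquad\frac{|\Theta_r\cap A|}{r^k}\longrightarrow b_k\,\mathcal H^n(\Theta\cap A).$$

These statements do not involve $\eta$, so it need not be chosen measurably. The function $\operatorname{dist}(x,\Theta(\omega))$ is measurable in $\omega$ and continuous in $x$, hence jointly measurable. Fubini's theorem and dominated convergence give

$$\int_Af_r\,dx=\mathbb E\,\frac{|\Theta_r\cap A|}{b_kr^k}\longrightarrow m(A).$$

(b) Here $|\partial A|=0$ implies $m(\partial A)=0$, so (a) applies.

(c) The Radon measure $m$ is translation invariant, so $m=L\,dx$. Each $f_r$ is constant. Apply (b) to the unit cube. ∎

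## 4. A by-product: almost-everywhere convergence

Remark 8 of [1] asks whether $f_r$ converges almost everywhere to the mean density. It notes that this holds for stationary sets, for a random point, and for $n=d$. Villa proved it for Boolean models [8] and for germ–grain models [9], under regularity assumptions on the moment densities of the underlying point process. Identity (4) gives it in general.

**Theorem B.** *Under the hypotheses of Theorem A, let $\lambda$ be the density of the absolutely continuous part of $m$. Then $f_r(x)\to\lambda(x)$ for Lebesgue-a.e. $x$.*

*If $m=\lambda\,dx$, then also $f_r\to\lambda$ in $L^1_{\mathrm{loc}}$. In particular, Theorem A(b) holds for every bounded Borel set.*

We use two further standard facts.

**(M)** *Measurable projection and selection* [4, Theorems III.22 and III.23]. Let $X$ be a complete finite measure space, $Z$ a Polish space, and $G\subset X\times Z$ product measurable. Then the projection of $G$ to $X$ is measurable, and some measurable map from this projection to $Z$ has its graph in $G$.

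**(U)** For a finite Borel measure $\eta$, the set $N_\eta=\{y:\limsup_j2^{jn}\eta(B(y,2^{-j}))=\infty\}$ is $\mathcal H^n$-null, and $\eta\ll\mathcal H^n$ on its complement [2, Theorem 2.56].

*Proof.* Fix a compact $W$, and take $Y$ and $S=\Theta\cap W_1$ as above. It suffices to prove convergence a.e. on $W$. We may assume that $\mathbb P$ is complete.

**Step 1: a measurable choice of $\eta$.** Give the finite Borel measures on $\mathbb R^d$ the weak topology, which is Polish, and give the closed sets the hit-or-miss topology.

Condition (2) is closed in the pair $(S,\eta)$. Indeed, let pairs $(S^i,\eta^i)$ satisfying (2) converge to $(S,\eta)$, and let $x\in S$. There are $x_i\in S^i$ with $x_i\to x$, so

$$\eta(B(x,r))\ge\limsup_i\eta^i(B(x,r))\ge\lim_i\,(r-|x-x_i|)^n=r^n.$$

By (U), the condition $\eta\ll\mathcal H^n$ is equivalent to $\eta(N_\eta)=0$. This is a Borel condition, because $\{(\eta,y):y\in N_\eta\}$ is Borel. By (M), the measure $\eta$ of mass $Y+1$ used in the proof of Theorem A can therefore be chosen measurably in $\omega$. Then $Q(d\omega,dy)=\mathbb P(d\omega)\,\eta_\omega(dy)$ is a finite measure.

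**Step 2: upper and lower sums.** Put $g_r(y,z)=\mathbf 1_{\{|z|\le2\}}w_r(y+rz)$. This function is jointly measurable in $(\omega,y,z,r)$. Taking expectations in (4) gives

$$b_kf_r(x)=r^{-d}\,\mathbb E\int g_r\Big(y,\frac{x-y}r\Big)\,d\eta(y)\qquad(x\in W,\ 0<r<1).\tag{7}$$

Fix $j\ge1$ and partition $[-3,3)^d$ into half-open dyadic cubes $C$ of side $2^{-j}$. Let $g_C^+(y)$ and $g_C^-(y)$ be the supremum and infimum of $g_r(y,z)$ over $z\in C$ and $0<r<2^{-j}$. By (M), these are measurable for the completion of $Q$. Define finite measures

$$\nu_C^\pm(A)=\mathbb E\int_Ag_C^\pm\,d\eta,\qquad\nu_j^\pm=\sum_C|C|\,\nu_C^\pm .$$

For $x\in W$ and $r<2^{-j}$, (7) gives

$$\sum_Cr^{-d}\nu_C^-(x-rC)\le b_kf_r(x)\le\sum_Cr^{-d}\nu_C^+(x-rC).$$

Let $h_j^\pm$ be the Lebesgue density of the absolutely continuous part of $\nu_j^\pm$. Apply (D) to each $\nu_C^\pm$, with $\sigma$ equal to Lebesgue measure. We obtain

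$$h_j^-\le\liminf_{r\downarrow0}b_kf_r\le\limsup_{r\downarrow0}b_kf_r\le h_j^+\qquad\text{a.e. on }W.\tag{8}$$

**Step 3: the gap closes.** Fix an outcome as in the proof of Theorem A, and a point $y\in S$ at which (1) holds.

The limits (1) for $B=B(z,t)$ persist if the centre is replaced by $z'$ and $(r,z')\to(0,z)$, provided $t\ne\operatorname{dist}(z,T)$. Indeed, $B(z',t)$ eventually lies between $B(z,t-\varepsilon)$ and $B(z,t+\varepsilon)$, and $s\mapsto\mathcal H^n(T\cap B(z,s))$ is continuous at $t$.

Step 2 of Proposition 2 uses only such balls. So if $|z|\ne2$ and $\operatorname{dist}(z,T)\ne1$, the same argument shows that $g_r(y,z')$ has a limit as $(r,z')\to(0,z)$. Let $C_j(z)$ be the cube of side $2^{-j}$ containing $z$. By bounded convergence and (6),

$$\sum_C|C|\,g_C^\pm(y)=\int_{[-3,3)^d}g^\pm_{C_j(z)}(y)\,dz\longrightarrow\frac{b_k}{\theta(y)}\qquad(j\to\infty).$$

For $y\notin S$ these sums are eventually zero. They are bounded by $6^d$, the upper sums decrease in $j$, and the lower sums increase. Integrating in $y$ and then in $\omega$ gives, for every Borel set $A$,

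$$\nu_j^-(A)\uparrow b_k\,m(A\cap W_1),\qquad\nu_j^+(A)\downarrow b_k\,m(A\cap W_1).$$

Consequently $h_j^-\le b_k\lambda\le h_j^+$ a.e. on $W$, and

$$\int(h_j^+-h_j^-)\,dx\le(\nu_j^+-\nu_j^-)(\mathbb R^d)\longrightarrow0.$$

Thus $\inf_j(h_j^+-h_j^-)=0$ a.e., and (8) gives $f_r\to\lambda$ a.e. on $W$.

Finally, suppose $m=\lambda\,dx$. On each ball $B$ we have $f_r\ge0$, $f_r\to\lambda$ a.e., and $\int_Bf_r\to\int_B\lambda$ by Theorem A(b). Scheffé's lemma gives convergence in $L^1(B)$. ∎
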